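\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{notation}{Notation}[section]

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\OG}{\mathcal{OG}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ov}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}

\title[Independent cyclic normal quotients]
{Oriented graphs of valency four with independent cyclic normal quotients: a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Al-bar, Al-kenani, Muthana and Praeger proved that a finite connected edge-transitive oriented graph of valency four with two independent cyclic normal quotients is a normal cover of a member of one of five explicit families. We give a short, self-contained proof of their theorem. The two quotients supply coordinates for the vertices, and independence forces the four neighbours of a vertex to have distinct coordinates. Two generators of the induced group can then be read off at a single vertex, and one argument identifies all five families.
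\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Four-valent graphs with a group of automorphisms that is transitive on vertices and edges, and preserves an orientation, arise from maps on surfaces \cite{MN}. They have been investigated both through their alternating cycles \cite{Mar} and through their normal quotients \cite{global}. A central result in the second approach is the classification, by Al-bar, Al-kenani, Muthana and Praeger \cite{AAMP}, of the case where two normal quotients are `independent' cycles. Poznanovi\'c and Praeger rely on it to complete the description of the basic examples with a cyclic normal quotient \cite{PP1,PP2}. The purpose of this paper is to give a simpler proof of that classification.

\medskip\noindent
{\bf Normal quotients:}\quad
We write $(\Ga,G)\in\OG(4)$ to mean that $\Ga$ is a finite connected simple graph of valency $4$, and that $G\leq\Aut(\Ga)$ is transitive on vertices and on edges and preserves a given orientation of the edges. For $N\unlhd G$, the vertices of the \emph{normal quotient} $\Ga_N$ are the $N$-orbits on $V\Ga$, two distinct orbits being adjacent when some edge of $\Ga$ joins them. This quotient is \emph{$G$-oriented} if the edges between any two adjacent orbits all point the same way, and \emph{$G$-unoriented} otherwise. It is \emph{cyclic} if it is a cycle $C_r$ with $r\geq3$. If, for all adjacent orbits $B$ and $B'$, each vertex of $B$ has exactly one neighbour in $B'$, then $(\Ga,G)$ is a \emph{normal cover} of $(\Ga_N,G/N)$.

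\begin{definition}[{\cite[Definition 1.1]{AAMP}}]\label{def:indept}
Let $\Ga_N,\Ga_M$ be cyclic normal quotients of $(\Ga,G)\in\OG(4)$, and let $K$ be the intersection of the kernels of the actions of $G$ on $\Ga_N$ and on $\Ga_M$. We call $\Ga_N,\Ga_M$ \emph{independent} when $\Ga_K$ is not a cycle.
\end{definition}

\noindent
{\bf The result:}\quad
We prove the following theorem, which is \cite[Theorem 2]{AAMP}. The graphs and groups in Table~\ref{tbl1} are described in Definition~\ref{def:ex}.

\begin{theorem}\label{thm:main}
Suppose that $\Ga_N\cong C_r$ and $\Ga_M\cong C_s$, with $r,s\geq3$, are independent cyclic normal quotients of $(\Ga,G)\in\OG(4)$. Then every vertex stabiliser in $G$ has order $2$. Moreover:
\begin{enumerate}
\item[(a)] the two quotients are not both $G$-oriented, so we may take $\Ga_N$ to be $G$-unoriented;
\item[(b)] $(\Ga,G)$ is a normal cover of a pair $(\ov\Ga,\ov G)\in\OG(4)$ with independent cyclic normal quotients $\ov\Ga_{\ov N}\cong C_r$ and $\ov\Ga_{\ov M}\cong C_s$, where $\ov N\cap\ov M=1$;
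\item[(c)] $(\ov\Ga,\ov G)$ is isomorphic to the pair in a line of Table~$\ref{tbl1}$, and that line records whether $\Ga_M$ (equivalently, $\ov\Ga_{\ov M}$) is $G$-oriented.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\begin{center}
\begin{tabular}{cllcl}
Line & $\ov\Ga$ & $\ov G$ & $\Ga_M$ oriented? & Parities of $r,s$\\ \hline
1 & $\Ga(r,s)$   & $G(r,s)$   & yes & not both even\\
2 & $\Ga^+(r,s)$ & $G^+(r,s)$ & yes & both even\\
3 & $\Ga(r,s)$   & $H(r,s)$   & no  & $r$ odd, $s$ even\\
4 & $\Ga(s,r)$   & $H(s,r)$   & no  & $r$ even, $s$ odd\\
5 & $\Ga^+(r,s)$ & $H^+(r,s)$ & no  & both even\\
6 & $\Ga_2(r,s)$ & $G_2(r,s)$ & no  & both odd\\ \hline
\end{tabular}
\end{center}
\caption{The pairs in Theorem~\ref{thm:main}(c)}\label{tbl1}
\end{table}

In Section~\ref{sec:ex} we describe the pairs in the table in a uniform way, and in Section~\ref{sec:proof} we prove the theorem. No result from the literature is assumed.

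\subsection{Comparison with the proof in \cite{AAMP}}

The original proof, which is the only one we know of, embeds $\ov G$ in a product of two dihedral groups and lists the possibilities for $\ov N$, $\ov M$ and $\ov G$ \cite[Lemmas 3.1, 3.2 and 3.5]{AAMP}. For each possibility it finds a regular normal subgroup, writes $\ov\Ga$ as a Cayley graph, and solves for the connection set. Some possibilities are eliminated at this stage, and the rest require five separate isomorphisms \cite[Lemmas 3.3, 3.4 and 3.6--3.8]{AAMP}.

We keep the embedding, but use it together with the corresponding map from $\Ga$ to the direct product of the two cycles. The key step, Lemma~\ref{lem:local}, is that this map is injective on neighbourhoods. It gives the stabiliser and parts (a) and (b). It also shows that $\ov G$ is generated by $(i,j)\mapsto(1-i,1+j)$ and one of the two maps $(i,j)\mapsto(-i,\pm j)$. We never need to determine $\ov N$ or $\ov M$, or to find a regular subgroup. The parities of $r$ and $s$ matter only in matching these two groups with the entries of Table~\ref{tbl1}.

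Other ingredients are also borrowed. The examples are those of \cite{AAMP}, where the graphs are traced to \cite[Section 3]{Mar}. Treating such graphs as grids on a torus with affine symmetries is a familiar idea; see \cite[Section 6]{WP}. The covering assertion in Lemma~\ref{lem:cover} is a special case of \cite[Theorem 1.1]{global}, and the connectivity argument for the stabiliser also appears in \cite[Lemma 2.1]{AAMP}. Recovering a graph from a group, a vertex stabiliser and an edge is the standard coset graph argument, going back to Sabidussi \cite{Sab}.

\section{Constructions}\label{sec:ex}

\subsection{Notation}

Groups act on the right. An \emph{arc} is an ordered pair of adjacent vertices. An \emph{isomorphism} of graph--group pairs consists of a graph isomorphism and a group isomorphism which together respect the actions. If an edge is oriented $x\to y$, then $y$ is an \emph{out-neighbour} of $x$ and $x$ is an \emph{in-neighbour} of $y$. For $(\Ga,G)\in\OG(4)$, counting edges shows that each vertex $x$ has two out-neighbours and two in-neighbours. As $G$ is transitive on oriented edges, each of these two pairs is a $G_x$-orbit.

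Fix $r,s\geq3$. Regard $X=\ZZ_r\times\ZZ_s$ as a ring, and put $\zero=(0,0)$, $\one=(1,1)$ and $D=\{(\pm1,\pm1)\}$. Thus $D$ is a multiplicative group of order $4$. Let $\Ga(r,s)$ be the graph on $X$ in which the neighbourhood of $u$ is $u+D$. It admits the group
\[
A=\Aut(C_r)\times\Aut(C_s)=\{u\mapsto du+t \mid d\in D,\ t\in X\},
\]
which is generated by
\begin{align*}
\mu&:(i,j)\mapsto(i+1,j), & \nu&:(i,j)\mapsto(i,j+1),\\
\sigma&:(i,j)\mapsto(-i,j), & \tau&:(i,j)\mapsto(-i,-j).
\end{align*}
Now $A$ is transitive on $X$, and $A_{\zero}=\la\sigma,\tau\ra$ is regular on $D$. Hence \emph{an element of $A$ is determined by the image of any one arc}. In particular,
\[
\gamma:=\sigma\mu\nu:(i,j)\mapsto(1-i,1+j)
\]
is the only element of $A$ taking the arc $((1,-1),\zero)$ to $(\zero,\one)$. Finally, let $\chi:A\to\ZZ_2$ be the homomorphism sending $u\mapsto du+t$ to the number of entries $-1$ in $d$, taken modulo $2$.

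\subsection{The five families}

\begin{definition}\label{def:ex}
(a) The groups $G(r,s)=\la\mu,\nu,\sigma\ra$ and, for $s$ even, $H(r,s)=\la\mu,\sigma\nu,\tau\ra$ act on $\Ga(r,s)$.

(b) For $r,s$ even, $\Ga^+(r,s)$ is the four-valent subgraph of $\Ga(r,s)$ induced on $X^+=\{(i,j)\mid i\equiv j \pmod 2\}$. The groups $G^+(r,s)=\la\mu^2,\mu\nu,\sigma\ra$ and $H^+(r,s)=\la\mu^2,\sigma\mu\nu,\tau\ra$ preserve this subgraph, and act faithfully on it since it contains an arc.

(c) The graph $\Ga_2(r,s)$ has vertices $u_\delta$ for $u\in X$ and $\delta\in\ZZ_2$, with $u_\delta$ adjacent to $(u+d)_{\delta+1}$ for $d\in D$. The group $G_2(r,s)$ is $A$, acting by $(u_\delta)^a=(u^a)_{\delta+\chi(a)}$.
\end{definition}

These are the pairs of \cite[Definition 2.1 and Construction 2.10]{AAMP}; the generator of $G_2(r,s)$ called $\sigma$ there is our $\sigma\tau$. Line 4 of Table~\ref{tbl1} is line 3 with $r$ and $s$ interchanged, so it needs no separate treatment.

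\begin{lemma}\label{lem:ex}
Let $(\Sigma,P)$ be the pair in a line of Table~$\ref{tbl1}$ other than line $4$. Put $h=\sigma$ in lines $1$ and $2$, and $h=\tau$ otherwise. Let $o$ be the vertex $\zero$ (or $\zero_0$ in line $6$). Then $P=\la h,\gamma\ra$, this group is transitive on $V\Sigma$ with $P_o=\la h\ra$, and $o^\gamma$ is adjacent to $o$.
\end{lemma}

\begin{proof}
Let $Q=\la h,\gamma\ra$. Since
\[
\gamma^2=\nu^2,\qquad (\sigma\gamma)^2=\mu^2\nu^2,\qquad (\tau\gamma)^2=\mu^2,
\]
we have $\mu^2,\nu^2\in Q$. This gives $Q=P$ in lines 2 and 5. It also shows that $\mu\in Q$ if $r$ is odd and that $\nu\in Q$ if $s$ is odd, which gives $Q=P$ in lines 1, 3 and 6.

The $P$-orbit of $\zero$ in $X$ contains $\zero^\gamma=\one$, and hence contains $2X\cup(\one+2X)$. This set is $X^+$ if $r,s$ are both even, and is $X$ otherwise. In line 6, moreover, $\sigma$ interchanges $\zero_0$ and $\zero_1$. Thus $P$ is transitive on $V\Sigma$. Also $o^\gamma$ is $\one$ (or $\one_1$), a neighbour of $o$.

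As $\la h\ra\leq P_o\leq\la\sigma,\tau\ra$, it remains to exclude one of $\sigma,\tau$ from $P_o$. In lines 1 and 2, $P$ acts on the second coordinate by translations, so $\tau\notin P$. In lines 3 and 5, where $s$ is even, the maps $a:u\mapsto du+(i,j)$ with $\chi(a)\equiv j\pmod 2$ form a subgroup of $A$ containing $\tau$ and $\gamma$ but not $\sigma$, so $\sigma\notin P$. In line 6, $\sigma$ moves $o$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{notation}\label{not}
Assume the hypotheses of Theorem~\ref{thm:main}. Replace $N,M$ by the kernels of the actions of $G$ on $\Ga_N,\Ga_M$, which does not change their orbits. Put
\[
K=N\cap M,\quad \ov\Ga=\Ga_K,\quad \ov G=G/K,\quad \ov N=N/K,\quad \ov M=M/K.
\]
Let $x$ be any vertex, and let $y,y'$ be its out-neighbours.

Label the $N$-orbits by $\ZZ_r$ and the $M$-orbits by $\ZZ_s$, each in cyclic order, and let $f(v)\in X$ be the pair of labels of $v^N$ and $v^M$. By edge-transitivity no edge lies inside an $N$-orbit or an $M$-orbit, so $f$ takes arcs of $\Ga$ to arcs of $\Ga(r,s)$. We choose the labels so that $f(x)=\zero$ and $f(y)=\one$. The actions of $G$ on the two cycles define a homomorphism $\varphi:G\to A$ with kernel $K$, and
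\begin{equation}\label{eq:f}
f(v^g)=f(v)^{g\varphi}\qquad\text{for all } v\in V\Ga,\ g\in G.
\end{equation}
\end{notation}

\subsection{The neighbours of a vertex}

Independence is used only in the next lemma.

\begin{lemma}\label{lem:local}
The group $G_x\varphi$ has order $2$, and $f$ is injective on the neighbourhood of every vertex.
\end{lemma}

\begin{proof}
The graph $\Ga_K$ is connected and vertex-transitive, has at least three vertices, and is not a cycle. So its valency is at least $3$, and therefore
\begin{equation}\label{eq:three}
\text{the neighbourhood of $x$ meets at least three $K$-orbits.}
\end{equation}
This neighbourhood consists of two $G_x$-orbits of size $2$, so $G_x\not\leq K$. Thus $G_x\varphi$ is a nontrivial subgroup of $A_{\zero}$, and all its orbits on $D$ have size $|G_x\varphi|$. By \eqref{eq:f}, $f$ maps the out-neighbours of $x$ onto one such orbit, and likewise the in-neighbours. Hence $|G_x\varphi|=2$, and the two images are $2$-sets which are equal or disjoint.

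Suppose that they are equal. Then $f(z)=\one$ for some in-neighbour $z$ of $x$. Take $g\in G$ mapping $z\to x$ to $x\to y$. Then $g\varphi$ reverses the arc $(\one,\zero)$, so its square fixes this arc and is trivial. Thus $g^2\in K$, and $y=z^{g^2}\in z^K$. Applying $G_x$, which permutes the $K$-orbits, we see that $y'$ also shares a $K$-orbit with an in-neighbour of $x$. This contradicts \eqref{eq:three}.

So $f$ is injective on the neighbourhood of $x$, and by \eqref{eq:f} and vertex-transitivity the same holds at every vertex.
\end{proof}

\begin{lemma}\label{lem:cover}
We have $|G_x|=2$, and Theorem~$\ref{thm:main}${\rm(b)} holds.
\end{lemma}

\begin{proof}
The map $f$ is constant on $K$-orbits. So, by Lemma~\ref{lem:local}, an element of $K$ that fixes a vertex fixes all its neighbours, and is trivial by connectivity. Hence $G_x\cong G_x\varphi$ has order $2$.

For the same reason, any vertex and its four neighbours lie in five different $K$-orbits. Thus $\ov\Ga$ has valency $4$, and the edges between two adjacent $K$-orbits form a perfect matching. As $K$ is transitive on this matching, its edges all point the same way, so $\ov\Ga$ is $G$-oriented. An element fixing every $K$-orbit fixes every $N$-orbit and every $M$-orbit, so $\ov G$ is faithful on $\ov\Ga$. Connectivity and transitivity pass to quotients, and so $(\Ga,G)$ is a normal cover of $(\ov\Ga,\ov G)\in\OG(4)$.

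The quotients $\ov\Ga_{\ov N},\ov\Ga_{\ov M}$ are naturally identified with $\Ga_N,\Ga_M$, together with any inherited orientations. The kernels of $\ov G$ on them are $\ov N,\ov M$. Since $\ov N\cap\ov M=1$ and $\ov\Ga$ is not a cycle, they are independent.
\end{proof}

\subsection{Two generators}

\begin{lemma}\label{lem:gen}
Theorem~$\ref{thm:main}${\rm(a)} holds. If $\Ga_N$ is $G$-unoriented, then
\[
G_x\varphi=\la h\ra,\qquad G\varphi=\la h,\gamma\ra,
\]
where $h=\sigma$ if $\Ga_M$ is $G$-oriented and $h=\tau$ if not, and there exists $g\in G$ with $x^g=y$ and $g\varphi=\gamma$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:local}, $f$ maps the neighbourhood of $x$ bijectively onto $D$. Let $z$ be the neighbour with $f(z)=(1,-1)$. The neighbours of $x$ in $y^N$ are $y$ and $z$, so every edge between $x^N$ and $y^N$ is an image under $N$ of $\{x,y\}$ or $\{x,z\}$. As $G$ is edge-transitive on $\Ga_N$, this quotient is $G$-oriented precisely when $z=y'$. Arguing in the same way for $M$, we obtain
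\begin{align*}
\Ga_N\text{ is $G$-oriented}&\iff f(y')=(1,-1),\\
\Ga_M\text{ is $G$-oriented}&\iff f(y')=(-1,1).
\end{align*}
These conditions exclude each other, which proves (a).

Let $\Ga_N$ be $G$-unoriented. Then $f(y')$ is $(-1,1)$ if $\Ga_M$ is $G$-oriented, and is $(-1,-1)$ if not. The involution in $G_x\varphi$ fixes $\zero$ and maps $\one$ to $f(y')$, so it is $h$. Also $z$ is an in-neighbour of $x$, so some $g\in G$ maps $z\to x$ to $x\to y$. Then $g\varphi$ maps $((1,-1),\zero)$ to $(\zero,\one)$, so $g\varphi=\gamma$.

The orbit of $x$ under $\la G_x,g\ra$ contains $y$ and $z$, and hence all neighbours of $x$. Being an orbit, it then contains all neighbours of each of its vertices, so it equals $V\Ga$. Therefore $G=\la G_x,g\ra$ and $G\varphi=\la h,\gamma\ra$.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{thm:main}}

Only part (c) remains. If $\Ga_M$ is $G$-unoriented, $r$ is even and $s$ is odd, we interchange $N$ and $M$; this reduces line 4 to line 3. Now the parities of $r,s$, and whether $\Ga_M$ is $G$-oriented, select exactly one of lines 1, 2, 3, 5, 6 of Table~\ref{tbl1}. Let $(\Sigma,P)$ be the pair in that line.

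By Lemmas~\ref{lem:ex} and~\ref{lem:gen}, $\varphi$ induces an isomorphism $\ov G\to P$ which carries the stabiliser $G_xK/K$ of the vertex $x^K$ onto $P_o$. Both groups are vertex-transitive, so
\[
(x^K)^g\longmapsto o^{\,g\varphi}\qquad(g\in G)
\]
is a well-defined bijection $V\ov\Ga\to V\Sigma$ respecting the actions. It takes the edge $\{x^K,y^K\}$ to the edge $\{o,o^\gamma\}$. Since $\ov G$ is edge-transitive, it takes every edge to an edge. Both graphs have valency $4$, so it is a graph isomorphism, and $(\ov\Ga,\ov G)\cong(\Sigma,P)$. \qed

\medskip\noindent
{\bf Remark}\quad
(a)\quad The isomorphism also identifies the orientation. The oriented edges of $\ov\Ga$ correspond to the $P$-images of $(o,o^\gamma)$, and the map $u\mapsto du+t$ sends $(\zero,\one)$ to $(t,t+d)$. Write $t=(i,j)$. By the restrictions on $d$ in the proof of Lemma~\ref{lem:ex}, and by Definition~\ref{def:ex}(c), the oriented edges are
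\begin{align*}
t&\to t+(\pm1,1) &&\text{in lines 1 and 2},\\
t&\to t\pm(1,(-1)^j) &&\text{in lines 3 and 5},\\
t_\delta&\to \bigl(t\pm(1,(-1)^\delta)\bigr)_{\delta+1} &&\text{in line 6}.
\end{align*}
These are the orientations of \cite[Constructions 2.6, 2.8 and 2.10]{AAMP}.

\medskip\noindent
(b)\quad Every line of Table~\ref{tbl1} does occur, as shown in \cite[Section 2]{AAMP}. This is not part of Theorem~\ref{thm:main}, but it too follows from Lemma~\ref{lem:ex}. The component of $\Sigma$ containing $o$ is invariant under $h$ and $\gamma$, so $\Sigma$ is connected. The vertices $o^\gamma$ and $o^{\gamma^{-1}}$ have coordinates $(1,1)$ and $(1,-1)$, so they represent the two $P_o$-orbits on the neighbours of $o$. Hence $P$ has two orbits on arcs, each the reverse of the other, and $(\Sigma,P)\in\OG(4)$.

Now fix one of the two coordinates. Let $L$ be the kernel of the action of $P$ on that coordinate, and let $B$ be the set of vertices where it is $0$. The stabilisers $P_B$ and $P_o$ induce the same group on this coordinate: the trivial group for the second coordinate when $h=\sigma$, and $\{\pm1\}$ otherwise. So $P_B=P_oL$, and $L$ is transitive on $B$. Thus the $L$-orbits are the fibres of the coordinate, and $\Sigma_L$ is $C_r$ or $C_s$ respectively. The two kernels meet trivially, so these quotients are independent. By the criterion in the proof of Lemma~\ref{lem:gen}, the first is unoriented, and the second is oriented exactly when $h=\sigma$.

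\end{document}
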